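\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\aaaa}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\DD}{{\mathbb D}^{\lambda}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\srG}{{\mathscr G}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
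\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\MDH}{\widetilde{M}_{\rm DH}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[Twistor space of an open curve]{The twistor space of an open curve
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Connection, Groupoid, Harmonic bundle, Hecke transformation,
Mixed twistor structure, Penrose transform}
\subjclass[2010]{Primary 14D21; Secondary 32J25, 32L25}

\begin{document}

\begin{abstract}
Simpson has attached to an open curve a Deligne-Hitchin groupoid in every rank,
and has shown that the formal neighborhood of the section given by a generic tame
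harmonic bundle carries a mixed twistor structure. We give a simpler proof.
Twistor ${\mathcal D}$-modules are replaced by Serre duality, a Cauchy integral and the
maximum principle, and a separated neighborhood is written down explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Xbar$ be a compact connected Riemann surface, $D\subset \Xbar$ a set of
$k\geq 1$ points, and $x$ a point of $X:=\Xbar-D$. A tame harmonic bundle
$(E,\partial,\dbar,\varphi,\overline{\varphi},h)$ of rank $r$ on $X$ gives flat connections
$$
\DD=\partial+\dbar+\lambda^{-1}\varphi+\lambda\overline{\varphi},
\qquad \lambda\in\Gm .
$$
As for a compact curve, one wants this family to be a section of a space fibered over
$\pp^1$, made out of $\lambda$-connections on $X$ and on the conjugate curve $X^c$. The
trouble is at the punctures. The metric selects extensions across $D$, but they jump as
$\lambda$ moves, and eigenvalues of the local monodromy collide at a set of values of
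$\lambda$ which may accumulate at $0$ and $\infty$.

Simpson's solution is to put flags at the punctures and to divide by Hecke
transformations. He carried this out in rank one in \cite{weight2}, in rank two in
\cite{tgps}, and in general in \cite{open}, whose main theorem is the following.

\begin{theorem}[Simpson]
\label{main}
\begin{enumerate}
\item There is a smooth \'etale analytic groupoid $(\MDH,\srG_{\rm DH})\to\pp^1$, not
separated in general. Over $\aaaa^1$ it is the groupoid of framed quasi-parabolic
logarithmic $\lambda$-connections of rank $r$ satisfying Hypothesis \ref{hypC}, modulo
Hecke gauge transformations at $D$. Over $\pp^1-\{0\}$ it is the corresponding groupoid
for $X^c$.
\item A framed tame harmonic bundle satisfying Hypothesis \ref{hypH} determines a
holomorphic section $\rho$, its preferred section.
\item This section lifts to a Hausdorff complex manifold $M$, smooth over $\pp^1$, which
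has an \'etale map to the groupoid.
\item The completion of $\Oo_M$ along $\rho$ is an inverse limit of algebras in mixed
twistor structures. The induced structure on the normal bundle has weights $0,1,2$.
\end{enumerate}
\end{theorem}

The two hypotheses are those of \cite{open}. A \emph{mixed twistor structure}
\cite{twistor} is a vector bundle on $\pp^1$ with an increasing filtration $W$ by
subbundles such that $\gr^W_m$ is a sum of copies of $\Oo(m)$.

The deepest point is that the middle graded piece $Q$ of the normal bundle has weight $1$.
In \cite{tgps,open} this is deduced from the theory of pure twistor
${\mathcal D}$-modules \cite{Sabbah,Mochizuki}. Recent work on twistor neighborhoods for
quasi-unipotent monodromy is surveyed in \cite{Bakker}; see also \cite{Tran}, which again
relies on twistor ${\mathcal D}$-modules. The corresponding hyperk\"ahler metrics are
constructed by gauge theory in \cite{Konno,Nakajima}.

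We argue instead as follows. Serre duality gives $Q\cong Q^{\ast}(2)$, so it is enough to
show that a section of $Q$ vanishing at $0$ and $\infty$ is zero. A Cauchy integral in
$\lambda$ turns such a section into a bounded endomorphism of $E$ satisfying a Laplace
equation, and the maximum principle finishes the proof. No $L^2$ cohomology is involved
and no harmonic representative has to be found. The idea is borrowed from the Penrose
transform proof of the vanishing theorem for instanton bundles \cite{ADHM,Hitchin}.

The geometric steps are also shortened. We define the groupoid on both charts at once by
three operations, and compare the charts by sorting the residual eigenvalues. This takes the
place of the Betti groupoid and the auxiliary parabolic levels of \cite{open}. The manifold
$M$, obtained there by an inductive shrinking of neighborhoods, is here the result of a
single glueing over disjoint discs.

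From \cite{tgps,open} we keep the Hecke operations, the construction of the moduli space
and of local sections, and the filtration on the completion, giving proofs in each case. The
only substantial result that we quote about harmonic bundles is Theorem \ref{prolong}, which
is already needed to define $\rho$.

\section{Two structures}

Fix disjoint coordinate discs $\Delta_t=\{|z|<1\}$ around the points $t\in D$, not
containing $x$. Let $\Delta$ be their union, and $\Delta'$ the part where $0<|z|\leq 1/2$.
Local constructions are made at every puncture, and we mostly omit the index $t$. Put
$K:=\Omega^1_{\Xbar}(\log D)$.

\subsection{Quasi-parabolic connections}

A \emph{quasi-parabolic logarithmic $\lambda$-connection} is a rank $r$ bundle $F$ on
$\Xbar$, with an operator $\nabla:F\to F\otimes K$ such that
$\nabla(ae)=a\nabla e+\lambda\, e\otimes da$, and with a complete flag preserved by the
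residue in each fiber over $D$. A \emph{framing} is a basis of the fiber at $x$.

We encode the flag at $t$ as a chain of $\nabla$-stable lattices $F_j\subset F(\ast D)$
over $\Delta_t$, indexed by $j\in\zz$, with
$$
F_r=F,\qquad F_{j-r}=zF_j,\qquad \dim F_j/F_{j-1}=1 .
$$
The residue acts on $F_j/F_{j-1}$ by a scalar $\theta_j$, and
$\theta_{j+r}=\theta_j-\lambda$. Write
$\theta:=(\theta_{t,j})_{t\in D,\,1\leq j\leq r}$. The sum of its coordinates is
$-\lambda\deg F$.

\begin{hypothesis}
\label{hypC}
Every endomorphism of $(F,\nabla)$ preserving the flags is a scalar. If $\lambda=0$, the
spectral curve is irreducible, that is, the characteristic polynomial of $\nabla$ is
irreducible over the function field of $X$.
\end{hypothesis}

Let $\fb\supset\fn$ be the sheaves of endomorphisms of $F$ sending each $F_j$ into $F_j$,
respectively into $F_{j-1}$. They give complexes
$$
\Cc=[\,\fb\xrightarrow{\nabla}\fb\otimes K\,],\qquad
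\Cc'=[\,\fb\xrightarrow{\nabla}\fn\otimes K\,].
$$
The trace makes $\fn\otimes K$ the Serre dual of $\fb$, so $\Cc'$ is self-dual (compare
\cite{Inaba}). A class in $\hh^1(\Cc')$ has a Dolbeault representative $(A,B)$, where $A$ is
a smooth section of $\fn\otimes K$ and $B$ is a $(0,1)$-form with values in $\fb$. Serre
duality says that
\begin{equation}
\label{serre}
\int_{\Xbar}\tr(A\wedge B'+B\wedge A')
\end{equation}
is a perfect pairing on $\hh^1(\Cc')$.

\begin{proposition}
\label{moduli}
Framed objects satisfying Hypothesis \ref{hypC} have a fine moduli space $Y$. It is a
Hausdorff complex manifold, $\lambda:Y\to\aaaa^1$ is a submersion, and $PGL_r$ acts freely
by change of framing. Along a fiber of $\lambda$, the image of $d\theta$ is the hyperplane
of sum zero in $\cc^{rk}$. The kernel of $d\theta$, modulo the tangent space of the orbit, is
$\hh^1(\Cc')$.
\end{proposition}

\begin{proof}
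This is the standard argument, as in \cite{tgps}. Bundles on $\Xbar$ form an algebraic
stack locally of finite type \cite{LMB}, over which the remaining data are relatively
representable. Hypothesis \ref{hypC} is open, by semicontinuity and because the reducible
characteristic polynomials form a closed set. It implies that framed objects have no
automorphisms and that $PGL_r$ acts freely. So we have an algebraic space. We show that it is
separated and smooth. Then $Y$ is its analytification, which classifies holomorphic families
by relative GAGA.

Let $g$ be an isomorphism between the generic fibers of two families over a discrete valuation
ring with uniformizer $\pi$. Choose $n$ so that $\pi^ng$ extends, with nonzero reduction
$g_0$. If $\lambda\neq0$ at the closed point, then $g_0$ is horizontal, so $g_0(x)\neq0$.
If $\lambda=0$ there, then $g_0$ is injective by irreducibility, hence an isomorphism since
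the degrees agree, and again $g_0(x)\neq0$. As $g$ respects the framings, $n=0$. The same
applies to $g^{-1}$, which proves separatedness.

Locally on $\Xbar$, an object lifts along any infinitesimal extension of the base and of
$\lambda$. Comparing local liftings puts the obstruction in $\hh^2(\Cc)$, and identifies the
unframed first order deformations at fixed $\lambda$ with $\hh^1(\Cc)$. The duals of
$\hh^2(\Cc)$ and $\hh^2(\Cc')$ are the spaces of horizontal sections of $\fn$ and $\fb$,
namely $0$ and $\cc$. This gives smoothness, and the exact sequence
$$
0\to\hh^1(\Cc')\to\hh^1(\Cc)\xrightarrow{d\theta}\cc^{rk}\to\cc\to0
$$
gives the rest.
\end{proof}

\subsection{Tame harmonic bundles}

For $\lambda\in\aaaa^1$, give $E$ the holomorphic structure
$\dbar+\lambda\overline{\varphi}$ and the $\lambda$-connection
$\nabla=\lambda\partial+\varphi$. Let $P^{\lambda}_b$ be the sheaf on $\Delta_t$ of
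holomorphic sections away from $t$ whose norm is $O(|z|^{-b-\epsilon})$ for every
$\epsilon>0$. The numbers $b$ where it jumps are the \emph{levels}. For
$u=(a,\alpha)\in\rr\times\cc$ put, with the signs of \cite{Mochizuki},
$$
\fp_{\lambda}(u)=a+2\re(\lambda\overline{\alpha}),\qquad
\fe_{\lambda}(u)=\alpha-a\lambda-\overline{\alpha}\lambda^2 .
$$
These two numbers determine $u$, since
$\fe_{\lambda}+\lambda\fp_{\lambda}=(1+|\lambda|^2)\alpha$.

\begin{theorem}[{Simpson \cite{hbnc}, Mochizuki \cite[\S\S7.2, 7.3, 8.7, 8.8]{Mochizuki}}]
\label{prolong}
The following hold for any tame harmonic bundle.
\begin{enumerate}
\item[(a)] Each $P^{\lambda}_b$ is a vector bundle on which $\nabla$ is logarithmic. There is
a set with multiplicities $\Kk\subset\rr\times\cc$, the KMS spectrum, consisting of $r$ orbits
of $\zz\cdot(1,0)$, with the following property. For all $\lambda$ and $b$, the eigenvalues of
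the residue on $P^{\lambda}_b/P^{\lambda}_{<b}$ are the $\fe_{\lambda}(u)$ with $u\in\Kk$ and
$\fp_{\lambda}(u)=b$.
\item[(b)] For the tame harmonic bundle $\End E$, the sheaf $P^{\lambda}_b(\End E)$ consists of
the endomorphisms sending $P^{\lambda}_a$ into $P^{\lambda}_{a+b}$ for all $a$.
\item[(c)] If $b$ is not a level at $\lambda_0$ and $U$ is a small disc around $\lambda_0$, then
the $P^{\lambda}_b$ are the slices of a vector bundle $P_b$ on $U\times\Delta_t$. Its sections
are the holomorphic families satisfying the growth condition locally uniformly in $\lambda$.
\end{enumerate}
\end{theorem}

From now on we fix a tame harmonic bundle, framed at $x$, subject to the next condition.

\begin{hypothesis}
\label{hypH}
The spectral curve of $\varphi$ is irreducible, and at each puncture the $r$ orbits in $\Kk$
are distinct.
\end{hypothesis}

The Higgs bundle $P^0_0$ then has only scalar endomorphisms. Indeed the eigenvalues of an
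endomorphism are constant on $\Xbar$, and an eigensheaf is $\varphi$-invariant, so it has
rank $r$.

In a local coordinate $z$, write $\partial_z,\partial_{\bar z}$ for the components of the
unitary connection $\partial+\dbar$ on $\End E$. Write $[\varphi,\cdot\,]=\Phi\,dz$, so that
$[\overline{\varphi},\cdot\,]=\Phi^{\ast}d\bar z$ and $\Phi$ commutes with $\partial_{\bar z}$.
Recall that a subharmonic function on $X$ which is bounded above extends to $\Xbar$, and is
therefore constant. The subharmonicity used in the next lemma goes back to \cite{hbnc}.

\begin{lemma}
\label{flat}
Let $\lambda\neq0$, and let $f$ be a $\DD$-flat endomorphism of $E|_{\Delta'}$ preserving all
the $P^{\lambda}_b$. Then $|f|\leq\max_{|z|=1/2}|f|$. If $f$ extends to a flat endomorphism
on $X$, it is a scalar.
\end{lemma}

\begin{proof}
We have $\partial_zf=-\lambda^{-1}\Phi f$ and $\partial_{\bar z}f=-\lambda\Phi^{\ast}f$. So
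$\nu:=|f|^2$ satisfies
$$
\nu_z=-(\lambda^{-1}+\overline{\lambda})\,(\Phi f,f),\qquad
\nu_{z\bar z}=(1+|\lambda|^{-2})|\Phi f|^2+(1+|\lambda|^2)|\Phi^{\ast}f|^2 .
$$
The two coefficients on the right add up to $|\lambda^{-1}+\overline{\lambda}|^2$, so
$\nu\,\nu_{z\bar z}\geq|\nu_z|^2$ by Cauchy-Schwarz. Thus $\log|f|$ is subharmonic. By
Theorem \ref{prolong}(b), $\log|f|+\epsilon\log|z|$ tends to $-\infty$ at the puncture.
Apply the maximum principle and let $\epsilon\to0$ to get the bound.

If $f$ is global then $\nu$ is bounded and subharmonic, hence constant. So
$\Phi f=\Phi^{\ast}f=0$ and $\dbar f=0$. Being bounded, $f$ is an endomorphism of the Higgs
bundle $P^0_0$.
\end{proof}

\section{The gauge groupoid}

\subsection{Monodromy data}

Consider a quasi-parabolic connection with $\lambda\neq0$, and call
$c_j:=\theta_j/\lambda$ its \emph{exponents}. The operator
$\delta:=\lambda^{-1}\nabla_{z\,d/dz}$ acts on the stalk $\Mm$ of $F(\ast D)$ at $t$. A
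superscript $c$ will denote the generalized eigenspace of $\delta$ for the eigenvalue $c$.
For $m\in\Mm^c$,
\begin{equation}
\label{solution}
z^{-\delta}m:=z^{-c}\sum_{n\geq0}\frac{(-\log z)^n}{n!}(\delta-c)^nm
\end{equation}
is a multivalued flat section. Define
$$
L_j:=z^{-\delta}\bigl(F_j^{\,c_j}\bigr),\qquad\text{so that}\quad L_{j+r}=L_j .
$$
This is a version of Levelt's filtration \cite{Levelt}. The \emph{Betti datum} of a framed
object consists of $\lambda$, the framed local system, and the unordered set
$\{L_1,\ldots,L_r\}$ at each puncture.

\begin{lemma}
\label{betti}
Every $\delta$-stable lattice $G\subset\Mm$ is generated by the spaces $G^c$. The spaces
$L_1,\ldots,L_r$ are distinct, and form a complete flag in each generalized eigenspace of the
local monodromy. A framed object is determined by its Betti datum and its exponents. Its
unframed endomorphisms are the endomorphisms of the local system which preserve every $L_j$.
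\end{lemma}

\begin{proof}
We use the classical theory of regular singularities \cite{Deligne}. The meromorphic
connection $F(\ast D)$ is determined functorially by the local system. Moreover $\Mm$ has a
basis in which $\delta=z\,d/dz+R$, where $R$ is constant and its eigenvalues have real part in
$[0,1)$. In this basis one sees that $z^{-\delta}$ maps $\Mm^c$ isomorphically to the
generalized eigenspace of monodromy for $e^{-2\pi\ii c}$.

If $\Lambda$ is the lattice spanned by the basis, then
$\Mm=z^n\Lambda\oplus\bigoplus_{\re c<n}\Mm^c$. Hence
$G=z^n\Lambda\oplus\bigoplus_{\re c<n}G^c$ for $n\gg0$. This proves the first statement, and
shows that $G^c/G'^c=(G/G')^c$ for stable lattices $G'\subset G$. So $F_j^c$ increases with
$j$ from $0$ to $\Mm^c$, gaining one dimension when $c_j=c$ and none otherwise. The $L_j$ with
$c_j=c$ therefore form a complete flag. Conversely this flag, together with the set of such
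$j$, gives back all the $F_j^c$, hence the $F_j$. The remaining statements follow.
\end{proof}

\subsection{Three operations}

Let $Y^c$ be the moduli space for $X^c$. We write its parameter as $\lambda^{-1}$, so that
$$
\MDH:=Y\sqcup Y^c
$$
maps to $\pp^1$. Since $X^c$ has the opposite orientation, we define the exponents on $Y^c$
with the opposite sign, $c_j:=-\lambda\theta_j$. The first two operations below exist on
either chart, at each puncture.

\smallskip
\emph{The shift} $H$ replaces the chain $(F_j)$ by $(F_{j-1})$.

\smallskip
\emph{The transposition} $T_j$, for $r\geq2$, is defined where $\theta_j\neq\theta_{j+1}$.
There the residue has two eigenlines in $F_{j+1}/F_{j-1}$, one of which is $F_j/F_{j-1}$. We
replace $F_j$ by the lattice given by the other one, and extend periodically. Over $\Gm$ this
exchanges the pairs $(L_j,c_j)$ and $(L_{j+1},c_{j+1})$.

\smallskip
\emph{The change of chart} $\kappa$ is defined where $\lambda\neq0$ and, at each puncture, no
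two of $c_1,\ldots,c_r$ differ by a nonzero integer. There a basis of the fiber at $t$ extends
uniquely to a holomorphic frame $e$ in which $\lambda^{-1}\nabla=d+R\,dz/z$ with $R$ constant,
and $e$ depends holomorphically on parameters. (This is the method of Frobenius;
$n+{\rm ad}\,R$ is invertible for $n\geq1$.) In the frame $e':=e\,|z|^{-2R}$ the flat
connection is $d-R\,d\bar z/\bar z$. Use $e'$ to extend the flat bundle to the conjugate
compact curve, keeping the coordinates of the flag and the framing. The flat frames
$e\,z^{-R}$ and $e'\,\bar z^{R}$ are equal, so $(L_j,c_j)$ is unchanged for $1\leq j\leq r$.
The same construction on $X^c$ gives the inverse.

\smallskip
These operations preserve Hypothesis \ref{hypC}; for $\kappa$ this uses Lemma \ref{betti}.
They are biholomorphisms between open subsets of $\MDH$, commuting with $\lambda$ and with
$PGL_r$. Call a composite of them and their inverses a \emph{word}, and let $\srG_{\rm DH}$
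be the groupoid of germs of words. Like any groupoid of germs on a manifold, it is smooth and
\'etale. The words not involving $\kappa$ give, on each chart, the Hecke gauge groupoid of
\cite{open}.

Over $\Gm$ a word preserves the Betti datum, and acts at each puncture by
\begin{equation}
\label{type}
(L_j,c_j)_{1\leq j\leq r}\longmapsto(L_{\sigma(j)},\,c_{\sigma(j)}+n_j)_{1\leq j\leq r}.
\end{equation}
Here $(\sigma,n)\in S_r\ltimes\zz^r$ depends only on the word. Every $(\sigma,n)$ occurs,
since the shift and the transpositions generate this group.

\subsection{Comparison of the charts}

\begin{proposition}
\label{orbits}
The following hold over $\Gm$.
\begin{enumerate}
\item[(a)] Every point is carried into the other chart by some word. Two points with the same
Betti datum are related by a word, and $\kappa$ is not needed if they lie in the same chart.
\item[(b)] Two words which agree at a point have the same germ there.
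\end{enumerate}
\end{proposition}

\begin{proof}
Order $\cc$ lexicographically, real part first, and take a point of $Y$. Since
$c_{j+r}=c_j-1$, there are finitely many pairs $i<j$ with $c_i<c_j$, up to simultaneous
translation by $r$. If there is one, then $c_j<c_{j+1}$ for some $j$. So $T_j$ is defined, and
it lowers the number of pairs by one. We can thus make the sequence nonincreasing. After a
shift, $c_1\geq\cdots\geq c_r$ have real parts in $[0,1)$. Now $\kappa$ is defined. Moreover the
exponents are now determined by the monodromy, so by Lemma \ref{betti} the point we have reached
depends only on the Betti datum. The same holds on $Y^c$, and (a) follows.

Since the $L_j$ are distinct, the value of a word at one point determines $(\sigma,n)$ in
\eqref{type}. By Lemma \ref{betti} this determines the word at all nearby points.
\end{proof}

Thus every arrow between points of $Y$ belongs to the Hecke gauge groupoid; at $\lambda=0$
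this is because $\kappa$ cannot occur. Also, every point of $\MDH$ over $\aaaa^1$ has a
neighborhood which is carried into $Y$ by a word. So over $\aaaa^1$ our groupoid is equivalent
to the Hecke gauge groupoid on $Y$, and likewise for the other chart. This proves Theorem
\ref{main}(1).

\begin{remark}
To see that separatedness fails, take a point $F$ over $\lambda=0$ and two punctures $t,t'$.
Powers of the shifts carry $F$ to the points $F\otimes\Oo(nt-nt')$, which stay in a compact
subset of $Y$ because the Jacobian is compact. These arrows are distinct, since their germs
change $\theta$ by different multiples of $\lambda$. So
$\srG_{\rm DH}\to\MDH\times\MDH$ is not proper.
\end{remark}

\section{Preferred sections}

A section of the groupoid is a collection of local sections of $\MDH$, related on overlaps by
holomorphic families of arrows satisfying the cocycle condition.

\subsection{Local sections}
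\label{local}

Fix $\lambda_0\in\aaaa^1$. Number the elements of $\Kk$ as $u_j$, $j\in\zz$, in such a way that
$u_{j+r}=u_j+(1,0)$ and $\fp_{\lambda_0}(u_j)$ is nondecreasing. The indices with a given level
$p$ at $\lambda_0$ form a \emph{block}. By Hypothesis \ref{hypH}, the $\fe_{\lambda_0}(u_j)$ in
a block are distinct.

Choose $\eta>0$ so that distinct levels at $\lambda_0$ are more than $4\eta$ apart. Let $U$ be
a small disc around $\lambda_0$, not containing $0$ unless $\lambda_0=0$. We may assume that on
$U$ each $\fp_{\lambda}(u_j)$ moves by less than $\eta$, that the $\fe_{\lambda}(u_j)$ in a
block stay distinct, and that the bundles $P_{p\pm\eta}$ exist. Then $P_{p+\eta}/P_{p-\eta}$ is
a vector bundle on $U$, which the residue splits into lines indexed by the block. Adding these
lines one at a time refines the $P_{p\pm\eta}$ to a chain $(F_j)$ with
$\theta_j=\fe_{\lambda}(u_j)$.

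At $\lambda_0$ this chain contains all the $P^{\lambda_0}_b$. So Hypothesis \ref{hypC} holds
there, by Lemma \ref{flat} if $\lambda_0\neq0$ and by Hypothesis \ref{hypH} if $\lambda_0=0$.
After shrinking $U$ we have a holomorphic section
$$
\rho_U:U\to Y .
$$

Let $\fu\subset\fn$ be the sheaf on $U\times\Delta$ of endomorphisms sending each $P_{p+\eta}$
into $P_{p-\eta}$. We shrink $U$ once more so that the next lemma applies.

\begin{lemma}
\label{decay}
If $U$ is small, sections of $\fu$ are bounded near $D$, locally uniformly in $\lambda$.
Moreover $\nabla:\fn/\fu\to(\fn/\fu)\otimes K$ is an isomorphism.
\end{lemma}

\begin{proof}
For $\lambda\in U$, two levels differ by less than $2\eta$ if they come from the same block,
and by more than $2\eta$ otherwise. So by Theorem \ref{prolong}(b) the slices of $\fu$ are the
$P^{\lambda}_{-2\eta}(\End E)$, and $-2\eta$ is not a level of $\End E$. Express a section of
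$\fu$ in a frame of the bundle $P_{-2\eta}(\End E)$ of Theorem \ref{prolong}(c). Its
coefficients have no singularity on any slice, so they are holomorphic, and the section is
bounded.

The quotient $\fn/\fu$ is the sum, over $p$ modulo $1$, of the strictly triangular
endomorphisms of $P_{p+\eta}/P_{p-\eta}$. On it $\nabla$ acts by the residue, with eigenvalues
$\theta_i-\theta_j$ for $i<j$ in one block. These do not vanish.
\end{proof}

\subsection{Glueing}

For $\lambda\in\Gm$ and $u=(a,\alpha)\in\Kk$, put
$$
c_{\lambda}(u):=\alpha\lambda^{-1}-a-\overline{\alpha}\lambda,\qquad
\gamma_{\lambda}(u):=\fp_{\lambda}(u)+\re c_{\lambda}(u)
=\re(\alpha\lambda^{-1}+\overline{\alpha}\lambda).
$$
Consider the multivalued $\DD$-flat sections in the generalized eigenspace of monodromy for
$e^{-2\pi\ii c_{\lambda}(u)}$. Let $L_{\lambda}(u)$ be the subspace of those whose norm is
$O(|z|^{-\gamma_{\lambda}(u)-\epsilon})$, for every $\epsilon>0$, on every sector of finite
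angle in the universal cover.

Say that a local section of $Y$ or $Y^c$ is \emph{adapted} if there is, at each puncture, a
list $u_1,\ldots,u_r$ of representatives of $\Kk/\zz$ with the following property: at each
$\lambda\in\Gm$ of the domain, the framed local system is that of $\DD$, and
$$
(L_j,c_j)=(L_{\lambda}(u_j),c_{\lambda}(u_j)),\qquad 1\leq j\leq r .
$$
By Lemma \ref{betti}, an adapted section is determined by its chart and its lists. By
\eqref{type}, words take adapted sections to adapted sections.

\begin{lemma}
\label{adapted}
The sections $\rho_U$ are adapted. The conjugate harmonic bundle on $X^c$ satisfies Hypothesis
\ref{hypH}, and the sections of $Y^c$ which it gives are adapted too.
\end{lemma}

\begin{proof}
Let $c:=c_j=c_{\lambda}(u_j)$ and $b:=\fp_{\lambda}(u_j)$. Both $F_j$ and $P^{\lambda}_b$ lie
between $P^{\lambda}_{p-\eta}$ and $P^{\lambda}_{p+\eta}$. In the quotient $c$ is a simple
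eigenvalue of $\delta$, and both lattices contain its eigenline. Hence
$F_j^c=(P^{\lambda}_b)^c$.

Let $m\in\Mm^c$ and $v=z^{-\delta}m$. If $m\in P^{\lambda}_b$, then
$v\in L_{\lambda}(u_j)$ by \eqref{solution}. Conversely, inverting \eqref{solution} expresses
$z^{-c}m$ as a polynomial in $\log z$ whose coefficients are combinations of monodromy
transforms of $v$. So $v\in L_{\lambda}(u_j)$ implies $m\in P^{\lambda}_b$. Thus
$L_j=L_{\lambda}(u_j)$.

The conjugate harmonic bundle is obtained by exchanging $(\partial,\varphi)$ with
$(\dbar,\overline{\varphi})$. It has the conjugate spectral curve and the same metric, and its
flat connection at $\lambda^{-1}$ is $\DD$. The eigenvalues $e^{-2\pi\ii c_{\lambda}(u)}$ of the
monodromy, as functions of $\lambda$, determine $\Kk$. Computing them on $X^c$ shows that the
conjugate KMS spectrum consists of the $(-a,\overline{\alpha})$ with $(a,\alpha)\in\Kk$. The
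substitution $(\lambda,a,\alpha)\mapsto(\lambda^{-1},-a,\overline{\alpha})$ fixes $\gamma$ and
changes the sign of $c$, in agreement with our convention on $Y^c$. So the first part applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take two adapted sections defined at $\lambda\in\Gm$. They have the same Betti datum, so a word
$w$ takes the value of the first to the value of the second. The pair
$(L_{\lambda}(u),c_{\lambda}(u))$ determines $u\in\Kk$. So $w$ takes the first lists to the
second, and it relates the two sections on a neighborhood of $\lambda$. By Proposition
\ref{orbits}(b) these arrows are unique, so they are holomorphic in $\lambda$ and satisfy the
cocycle condition.

The local sections on the two charts therefore define a section $\rho$ over $\pp^1$, and over
$\Gm$ it does not depend on any choice. At $\lambda_0=0$ or $\infty$, two numberings of the
spectrum differ by a shift and by permutations inside blocks. These are realized by words
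defined at $\lambda_0$ itself.
\end{proof}

\section{Around a preferred section}

Let $T_{\rho}$ be the normal bundle of $\rho$, that is, the pullback of the relative tangent
bundle. Let $W_0\subset T_{\rho}$ be tangent to the changes of framing, let $W_1$ be the
kernel of $d\theta$, and put $W_2:=T_{\rho}$.

\begin{theorem}
\label{normal}
These are subbundles, with $W_0\cong\Oo^{\,r^2-1}$ and $W_2/W_1\cong\Oo(2)^{rk-1}$, and
$Q:=W_1/W_0$ is a sum of copies of $\Oo(1)$.
\end{theorem}

We begin by constructing $M$, since the proof uses the same covering of $\pp^1$.

\subsection{A separated neighborhood}

Let $Y^{\circ}\subset Y$ be the open set where $\lambda\neq0$ and each local monodromy has $r$
distinct eigenvalues. Every word starting from $Y$ is defined on the whole of $Y^{\circ}$. Let
$\Omega\subset\Gm$ be the set of $\lambda$ for which $\DD$ has this property. By Hypothesis
\ref{hypH} the holomorphic functions $e^{-2\pi\ii c_{\lambda}(u)}$, $u\in\Kk/\zz$, are
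distinct, so $\Gm-\Omega$ is closed and discrete in $\Gm$.

Fix a list at each puncture. Near a point of $\Omega$, a suitable word turns $\rho_U$ into an
adapted section with these lists. The resulting sections agree on overlaps, and give
$$
\rho_{\Omega}:\Omega\to Y^{\circ}.
$$

Choose small discs $U_0$ and $U_{\infty}$ around $0$ and $\infty$, with boundaries in $\Omega$.
Only finitely many points of $\pp^1-\Omega$ lie outside them; put a small disc around each. We
obtain finitely many discs $U_i$, with disjoint closures and with boundaries in $\Omega$, which
cover $\pp^1-\Omega$. We take them small enough that a slightly larger disc $U_i'$ carries a
section $\rho_i$ as in subsection \ref{local}. Here we use the chart $Y^c$ for $U_{\infty}$ and
the chart $Y$ otherwise. Let $Y_i$ be the part of this chart lying over $U_i$. Choose a word
$w_i$ from $Y$ to this chart which takes the lists of $\rho_{\Omega}$ to those of $\rho_i$.
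Then $w_i\rho_{\Omega}=\rho_i$ on $U_i'\cap\Omega$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Glue each $Y_i$ to $Y^{\circ}$ along the open embedding $w_i:Y^{\circ}|_{U_i}\to Y_i$, and call
the result $M$. The discs are disjoint, so there is no cocycle condition. Two points with
different values of $\lambda$ are separated by $\lambda$. Two points with the same value lie in
one Hausdorff open piece, namely $Y_i$ if $\lambda\in U_i$ and $Y^{\circ}$ otherwise. So $M$ is
Hausdorff. The inclusions of the pieces and the words $w_i$ define an \'etale map to the
groupoid, and $\rho_{\Omega}$ and the $\rho_i$ define a lifting of $\rho$.
\end{proof}

The outer pieces of Theorem \ref{normal} now follow from Proposition \ref{moduli}. The group
$PGL_r$ acts freely on $M$, so $W_0=\mathfrak{pgl}_r\otimes\Oo$. The relative differentials
$dc_{t,j}$ on $Y^{\circ}$ become on $Y_i$, up to a permutation, the
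$\lambda^{-1}d\theta_{t,j}$, or the $-\lambda\,d\theta_{t,j}$ if $i=\infty$. So they map
$T_{\rho}$ onto the subbundle of sum zero in $\Oo([0]+[\infty])^{rk}$, with kernel $W_1$. It
remains to treat $Q$, whose fibers are the spaces $\hh^1(\Cc')$.

\subsection{Tangent vectors as differential forms}

Over $\lambda\in\Gm$, a vector of $Q$ deforms the local system. So it has a class in the first
de Rham cohomology of $(\End E,\DD)$ on $X$. This class does not depend on the chart, because
words do not change the local system.

\begin{lemma}
\label{forms}
Let $U$ be $\Omega$ or one of the $U_i'$, and let $s$ be a holomorphic section of $Q$ over $U$.
For $\lambda\in U\cap\Gm$ the class of $s$ is represented by a smooth $\DD$-closed form $\omega$
on $X$, holomorphic in $\lambda$, with the following properties.
\begin{enumerate}
\item[(a)] If $0\in U$, then $\lambda\omega^{1,0}$ and $\omega^{0,1}$ are holomorphic at $0$. If
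$\infty\in U$, then $\omega^{1,0}$ and $\lambda^{-1}\omega^{0,1}$ are holomorphic at $\infty$.
\item[(b)] If $U=U_i'$, then for $\lambda\in U\cap\Omega$ we have $\omega=\DD q$ on $\Delta'$,
where $q$ is bounded, locally uniformly in $\lambda$.
\item[(c)] If $U=\Omega$, then $\omega=0$ on $\Delta'$.
\end{enumerate}
Furthermore, $\int_X\tr(\omega\wedge\omega')$ defines a perfect pairing
$Q\otimes Q\to\Oo([0]+[\infty])$ on $\pp^1$.
\end{lemma}

\begin{proof}
By symmetry we work in the chart $Y$. Since $U$ is Stein, $s$ lifts to $W_1$. It then gives a
first order deformation, with $\theta$ fixed, of the family over $U\times\Xbar$. The deformation
of the bundle with its flags is trivial on the Stein manifolds $U\times X$ and $U\times\Delta$.
There the variation of $\nabla$ is given by holomorphic sections $A_X$ and $A_{\Delta}$ of
$\fn\otimes K$, with $A_X-A_{\Delta}=\nabla f$ on the overlap.

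If $U=U_i'$, Lemma \ref{decay} lets us change $f$ by a section of $\fn$ so that $A_{\Delta}$
lies in $\fu\otimes K$. If $U=\Omega$, put $\fu:=\fn$. Let $\chi$ be a smooth function with
compact support in $\Delta$, equal to $1$ near $\{|z|\leq1/2\}$, and set
$$
\omega:=\lambda^{-1}A_X-\DD(\chi f).
$$
This represents the class of $s$, and equals $\lambda^{-1}A_{\Delta}$ on $\Delta'$. The pair
$$
(\lambda\omega^{1,0},\omega^{0,1})=(A_X-\nabla(\chi f),\,-f\,\dbar\chi)
$$
is holomorphic on all of $U$, and is a Dolbeault representative of $s$ in $\hh^1(\Cc')$. This
gives (a).

For $\lambda\in U\cap\Omega$, the eigenvalues of $\delta$ on $\fu/z\fu$ are $1$, coming from the
diagonal entries, and numbers congruent to $c_i-c_j\notin\zz$, coming from the others. So
$\delta+n$ is invertible on $\fu/z\fu$ for every integer $n\geq0$. By the method of Frobenius,
$\nabla q=A_{\Delta}$ has a unique solution $q$ in $\fu$ over $\Delta$, and it is holomorphic in
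$\lambda\in U\cap\Omega$. Lemma \ref{decay} gives (b). The form $\omega-\DD(\chi q)$ vanishes on
$\Delta'$ and represents the same element of $\hh^1(\Cc')$. Taking it in place of $\omega$ gives
(c).

Finally, $\lambda\int_X\tr(\omega\wedge\omega')$ is the pairing \eqref{serre}, so it is
holomorphic and perfect on all of $U$. On $Y^c$ the factor $\lambda$ becomes $-\lambda^{-1}$.
Over $U\cap\Omega$ we have just seen that the pairing can be computed with compactly supported
forms. For those, by Stokes' theorem, the integral depends only on the de Rham classes on $X$.
So the pairings agree on overlaps.
\end{proof}

This pairing is the usual twisted symplectic form of a twistor space \cite{HKLR}.

\subsection{The weight one property}

\begin{proposition}
\label{vanishing}
A global section $s$ of $Q$ which vanishes at $0$ and $\infty$ is zero.
\end{proposition}

\begin{proof}
Represent $s$ by forms $\omega_{\Omega}$ and $\omega_i$ as in Lemma \ref{forms}. On $U_0'$ we
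apply the lemma to $\lambda^{-1}s$ and multiply by $\lambda$, and similarly at $\infty$. Then
$\omega_0$ is holomorphic at $0$, where its $(0,1)$ part vanishes, and $\omega_{\infty}$ is
holomorphic at $\infty$, where its $(1,0)$ part vanishes.

For $\lambda\in\Omega$ the spaces $\Mm^c$ have dimension at most one. So by Lemma \ref{betti} a
flat endomorphism over $\Delta'$ preserves every stable lattice, and Lemma \ref{flat} applies
to it.

For $\lambda$ near $\partial U_i$ the forms $\omega_i$ and $\omega_{\Omega}$ are cohomologous, so
$$
\omega_i-\omega_{\Omega}=\DD g_i .
$$
By Lemma \ref{flat}, $g_i$ is unique if we require $\tr g_i(x)=0$. It is holomorphic in
$\lambda$. Indeed, it is obtained by integration from $g_i(x)$, and $g_i(x)$ is the unique
solution of a linear system with holomorphic coefficients, expressing that the trace vanishes
and that the result is single-valued. On $\Delta'$ the difference between $g_i$ and the section
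$q$ of Lemma \ref{forms}(b) is flat, so it is bounded by its values on $|z|=1/2$. Hence
\emph{$g_i$ is bounded on $\partial U_i\times X$}.

Now form the Cauchy integral
$$
\Psi(\lambda):=\frac{1}{4\pi\ii}\sum_i\int_{\partial U_i}
\frac{\zeta+\lambda}{\zeta-\lambda}\,g_i(\zeta)\,\frac{d\zeta}{\zeta}.
$$
Then $v:=\Psi(0)=-\Psi(\infty)$ is a bounded smooth endomorphism of $E$. Let $\Psi_i$ and
$\Psi_{\Omega}$ be the restrictions of $\Psi$ to $U_i$ and to the exterior of the discs. They
continue holomorphically across the circles, where $\Psi_i-\Psi_{\Omega}=g_i$. So the forms
$\omega_i-\DD\Psi_i$ and $\omega_{\Omega}-\DD\Psi_{\Omega}$ fit together into one family $\omega$
of closed forms, holomorphic on $\Gm$.

The $(1,0)$ part of $\omega$ has polar part $-\lambda^{-1}[\varphi,v]$ at $0$, and value
$\partial v$ at $\infty$. The $(0,1)$ part has value $-\dbar v$ at $0$, and polar part
$\lambda[\overline{\varphi},v]$ at $\infty$. By Liouville's theorem,
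\begin{equation}
\label{penrose}
\omega=-\lambda^{-1}[\varphi,v]+\partial v-\dbar v+\lambda[\overline{\varphi},v].
\end{equation}
The coefficient of $\lambda^0$ in the equation $\DD\omega=0$ reads
$$
(\partial_z\partial_{\bar z}+\partial_{\bar z}\partial_z)v
=(\Phi\Phi^{\ast}+\Phi^{\ast}\Phi)v ,
$$
and therefore
$$
(|v|^2)_{z\bar z}=|\partial_zv|^2+|\partial_{\bar z}v|^2+|\Phi v|^2+|\Phi^{\ast}v|^2 .
$$
Thus $|v|^2$ is bounded and subharmonic on $X$, hence constant. The four terms on the right
vanish, and $\omega=0$ by \eqref{penrose}.

So $\omega_{\Omega}$ is exact for $\lambda$ outside the discs. There it pairs to zero with every
compactly supported closed form. The pairing on $Q$ is perfect, so $s$ vanishes on an open set,
and $s=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{normal}]
Write $Q=\bigoplus\Oo(d_j)$. Proposition \ref{vanishing} gives $d_j\leq1$. By Lemma \ref{forms}
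we have $Q\cong Q^{\ast}(2)$, so also $2-d_j\leq1$.
\end{proof}

\subsection{The formal completion}

We use the filtration introduced in \cite{open}. Near $\rho(\pp^1)$ there are submanifolds
$$
\rho(\pp^1)\subset N\subset Z\subset M .
$$
Here $N$ is swept out from $\rho$ by a small neighborhood of the identity in $PGL_r$, and $Z$ is
given in each piece of $M$ by the equation $\theta=\theta(\rho(\lambda))$. These equations agree
on overlaps by \eqref{type}. By Proposition \ref{moduli}, $N$ and $Z$ are smooth over $\pp^1$,
with relative tangent bundles $W_0$ and $W_1$ along $\rho$. Let $\fm\supset I\supset J$ be the
ideals of $\rho(\pp^1)$, $N$ and $Z$, and put
$$
\Aa_n:=\Oo_M/\fm^{n+1},\qquad W_{-m}\Aa_n:=\sum_{a+2b\geq m}I^aJ^b\Aa_n .
$$
These filtrations are multiplicative, and compatible with the maps $\Aa_{n+1}\to\Aa_n$.

\begin{proof}[Proof of Theorem \ref{main}(4)]
Locally along $\rho$, choose fiber coordinates in three groups $\xi_0,\xi_1,\xi_2$, with
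$\fm=(\xi_0,\xi_1,\xi_2)$, $I=(\xi_1,\xi_2)$ and $J=(\xi_2)$. The monomials of degree at most
$n$ are a basis of $\Aa_n$ over $\Oo_{\pp^1}$. The subsheaf $W_{-m}$ is spanned by those whose
degrees $d_0,d_1,d_2$ in the three groups satisfy $d_1+2d_2\geq m$. So $W_{-m}$ is a subbundle,
and the powers of $\fm$ induce on $\gr^W_{-m}\Aa_n$ a filtration with associated graded
$$
\bigoplus_{\substack{d_0+d_1+d_2\leq n\\ d_1+2d_2=m}}
\Sym^{d_0}W_0^{\ast}\otimes\Sym^{d_1}Q^{\ast}\otimes\Sym^{d_2}(W_2/W_1)^{\ast}.
$$
By Theorem \ref{normal} this is a sum of copies of $\Oo(-m)$. Since $H^1(\pp^1,\Oo)=0$, so is
$\gr^W_{-m}\Aa_n$. Hence each $\Aa_n$ is an algebra in mixed twistor structures, and the
completion is their inverse limit. The filtration on $\fm/\fm^2$ is dual to the one on
$T_{\rho}$, which has weights $0,1,2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHM} M. Atiyah, V. Drinfeld, N. Hitchin, Yu. Manin. Construction of instantons.
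\emph{Phys. Lett. A} 65 (1978), 185--187.

\bibitem{Bakker} B. Bakker. Non-abelian Hodge theory for non-proper varieties and the linear
Shafarevich conjecture. arXiv:2603.23467.

\bibitem{Deligne} P. Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}. Lecture Notes in Math. 163, Springer (1970).

\bibitem{Hitchin} N. Hitchin. Linear field equations on self-dual spaces.
\emph{Proc. Roy. Soc. London Ser. A} 370 (1980), 173--191.

\bibitem{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v{c}ek. Hyperk\"ahler metrics and
supersymmetry. \emph{Comm. Math. Phys.} 108 (1987), 535--589.

\bibitem{Inaba} M. Inaba. Moduli of parabolic connections on curves and the Riemann-Hilbert
correspondence. \emph{J. Algebraic Geom.} 22 (2013), 407--480.

\bibitem{Konno} H. Konno. Construction of the moduli space of stable parabolic Higgs bundles on
a Riemann surface. \emph{J. Math. Soc. Japan} 45 (1993), 253--276.

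\bibitem{LMB} G. Laumon, L. Moret-Bailly. \emph{Champs alg\'ebriques}. Springer (2000).

\bibitem{Levelt} A. Levelt. \emph{Hypergeometric functions}. Thesis, Amsterdam (1961).

\bibitem{Mochizuki} T. Mochizuki. Asymptotic behaviour of tame harmonic bundles and an
application to pure twistor $D$-modules. \emph{Mem. Amer. Math. Soc.} 185 (2007), nos. 869--870.
Section numbers refer to arXiv:math/0312230.

\bibitem{Nakajima} H. Nakajima. Hyper-K\"ahler structures on moduli spaces of parabolic Higgs
bundles on Riemann surfaces. In \emph{Moduli of vector bundles}, Dekker (1996), 199--208.

\bibitem{Sabbah} C. Sabbah. \emph{Polarizable twistor ${\mathcal D}$-modules}. Ast\'erisque 300
(2005).

\bibitem{hbnc} C. Simpson. Harmonic bundles on noncompact curves. \emph{J. Amer. Math. Soc.} 3
(1990), 713--770.

\bibitem{twistor} C. Simpson. Mixed twistor structures. arXiv:alg-geom/9705006.

\bibitem{weight2} C. Simpson. A weight two phenomenon for the moduli of rank one local systems
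on open varieties. arXiv:0710.2800.

\bibitem{tgps} C. Simpson. The twistor geometry of parabolic structures in rank two.
arXiv:2110.12300.

\bibitem{open} C. Simpson. Twistor space for local systems on an open curve. arXiv:2303.13947.

\bibitem{Tran} Q.-A. Tran. The non-abelian Hodge correspondence for extensions on
quasi-projective curves. arXiv:2609.26896.

\end{thebibliography}

\end{document}
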